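\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\opt}{opt}

\title{Sampling Bounded-Norm Determinantal Point Processes\\ in Input-Sparsity Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that takes an $n\times n$ positive semidefinite matrix $L$ with $\norm L\le\kappa$ and samples a set $S$ with probability proportional to $\det L_S$, up to total variation distance $\delta$, in expected time $\Ot(\kappa(n+\nnz(L)))$.\footnote{Throughout, $\kappa\geq 1$, and $\Ot(\cdot)$ hides factors polylogarithmic in the input size, $\kappa$ and $1/\delta$.} The matrix may be singular or arbitrarily ill-conditioned. For dense matrices of bounded norm this is $\Ot(n^2)$, whereas earlier algorithms take matrix multiplication time. Given access to the entries of a matrix of bounded norm, we sample in time $\Ot(n+k^2)$, where $k$ is the expected size of the sample. This is optimal up to logarithmic factors, and it is below the $k^\omega$ barrier identified by Anari, Liu and Vuong. The method also samples \emph{every} Hermitian determinantal process, in time nearly linear in the size of its marginal kernel, once each point is deleted independently with a fixed positive probability.

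Our algorithm reveals the sample through a sequence of weak observations, and it simulates each of them by solving linear systems. These systems can have polynomially large condition number. We show that they are nevertheless easy: the inverse of the sampled submatrix $L_S$ is dominated by a diagonal matrix whose entries have expectation $O(\kappa\log n)$. The algorithm learns such a diagonal matrix as it runs, and uses it to steer coordinate descent.
\end{abstract}

\section{Introduction}

A random spanning tree is a \emph{determinantal point process} (DPP): the probability that it contains a given set of edges is a principal minor of a fixed matrix~\cite{BP93}. The same structure describes the positions of free fermions~\cite{Mac75}, diverse subsets in machine learning~\cite{KT12}, and row selection in numerical linear algebra~\cite{DM21}. A DPP on $n$ points can be sampled by Gaussian elimination with a coin toss at each pivot, which takes matrix multiplication time $n^\omega$.

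Durfee, Kyng, Peebles, Rao and Sachdeva~\cite{DKPRS17} were the first to beat matrix multiplication for weighted spanning trees, and that problem can now be solved in nearly linear time~\cite{Sch18,ALOVV21}. These algorithms all depend on the underlying graph. For DPPs without such structure, it has been unclear whether one can draw a sample faster than one can evaluate its probability.

We show that one can, for every process of bounded norm. Given a positive semidefinite matrix $L$, the task is to draw $S\subseteq[n]$ with probability proportional to $\det L_S$. This distribution is called the \emph{$L$-ensemble}. When $\norm L=O(1)$, we sample from it in time nearly linear in the number of nonzero entries of $L$.

Bounded norm means that the eigenvalues of the marginal kernel $L(I+L)^{-1}$ stay away from $1$. Every Hermitian DPP has this property after one percent of its points are deleted at random. The condition allows samples of size $\Theta(n)$, points that exclude one another completely, and arbitrary sparsity patterns.

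\paragraph{Determinantal Processes and the Laplacian Paradigm.}
The sampler of~\cite{DKPRS17} exploits the fact that conditioning a spanning tree produces another Laplacian, and Laplacian systems can be solved quickly. Conditioning an $L$-ensemble produces linear systems in principal submatrices of $L$, for which no fast solver is known. The norm bound does not make them well-conditioned. For example, let $L$ consist of $n/2$ diagonal blocks, each the Gram matrix of two unit vectors at angle $n^{-1/2}$. With constant probability some block is sampled in full, and then $L_S$ has condition number $\Omega(n)$.

We only need to solve the systems that the process itself produces. In the example, the ill-conditioning is confined to a few coordinates. Our main structural theorem says that this is true for every $L$ of bounded norm, at all scales simultaneously. An iterative method that spends its effort on the right coordinates therefore converges in nearly linear time. This gives a substitute for the Laplacian solver.

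\subsection{Prior Work}

The classical sampler starts from an eigendecomposition~\cite{HKPV06}. Launay, Galerne and Desolneux~\cite{LGD20} and Poulson~\cite{Pou20} use triangular factorizations instead. These benefit from sparsity when there is little fill-in, which is not the case for general sparse matrices. The Markov chain of~\cite{AOR16} needs a linear solve or a rank-one update for each element that it considers.

A second line of work reduces the dependence on $n$ when the sample size $k$ is small~\cite{Der19,DCV19}. The best bound is due to Anari, Liu and Vuong~\cite{ALV22}, who sample sets of size $k$ in time $\Ot(k^\omega)$ after $\Ot(nk^{\omega-1})$ preprocessing. They note that $k^\omega$ is also the time needed to compute the weight of the output, and suggest that it may be optimal. Their algorithm has no dependence on $\norm L$. We know of no earlier algorithm that beats $n^\omega$ for all dense $L$ with $\norm L\le1$. A recent preprint~\cite{Ope26} gives $\omega\le9/4$. Our bounds do not use fast matrix multiplication, and they are polynomial improvements as long as $\omega>2$.

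Several known ideas enter our proof. Revealing a sample through weak observations is stochastic localization~\cite{Eld13}, in the form described in~\cite{EM22}. We simulate an observation with the multiboson representation of a determinant, due to L\"uscher~\cite{Lus94} and, in its non-Hermitian form, to Bori\c{c}i and de Forcrand~\cite{BdF95}. The formula for $\E[L_S^{-1}]$ appears in~\cite{MDK20}. Our use of the matrix Chernoff bound is close to the analysis of uniform row sampling in~\cite{CLMMPS15}. Learning diagonal preconditioners by matrix multiplicative weights~\cite{AK16} along a homotopy follows Jambulapati et al.~\cite{JLMSST23}, although they optimize the condition number and we optimize a weighted trace. The Markov chain in Section~\ref{sec:entry} is a variant of domain sparsification~\cite{ALV22} and of the field dynamics~\cite{CFYZ21}. The main new ingredient is Theorem~\ref{thm:diag}, together with its use in solving the sampler's linear systems.

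\section{Our Results}

Matrices may be complex. A positive semidefinite matrix $Q$ is \emph{given with size $m$} if we have either its nonzero entries and $m=n+\nnz(Q)$, or those of a factor $V$ with $Q=VV^*$ and $m=n+\nnz(V)$. To \emph{$\delta$-sample} a distribution is to produce an output within total variation distance $\delta\le1/2$ of it.

\subsection{$L$-Ensembles}

\begin{theorem}\label{thm:main}
Let $L\succeq0$ be given with size $m$, and let $\norm L\le\kappa$. Then \textnormal{\textsc{SampleEnsemble}} (Algorithm~\ref{alg:main}) $\delta$-samples the $L$-ensemble in expected time $\Ot(\kappa m)$.
\end{theorem}

In the factored case the algorithm never forms $VV^*$. The proof is in Section~\ref{sec:alg}. When the sample is small, most of the matrix need not be read. The expected sample size $k$ satisfies $k\le\tr L\le(1+\kappa)k$, so for constant $\kappa$ the next theorem determines the complexity to be $\widetilde\Theta(n+k^2)$.

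\begin{theorem}\label{thm:entry}
Given unit-cost access to the entries of $L\succeq0$ with $\norm L\le\kappa$, one can $\delta$-sample the $L$-ensemble in expected time $\Ot(n+\kappa(1+\tr L)^2)$. Conversely, for $2\le\tau\le n$, every algorithm that $\frac1{10}$-samples all ensembles with $\norm L\le2$ and $\tr L\le\tau+1$ reads $\Omega(n+\tau^2)$ entries in expectation on some such input.
\end{theorem}

\subsection{Bounding the Inverse by a Diagonal Matrix}

We pad $L_S^{-1}$ with zeros to make it an $n\times n$ matrix.

\begin{theorem}\label{thm:diag}
Let $L\succeq0$ with $\norm L\le\kappa$, and let $S$ be drawn from the $L$-ensemble. There is a random vector $d\ge0$, coupled with $S$, such that
\[
L_S^{-1}\preceq\diag(d)\quad\text{almost surely},\qquad \E[d_e]\le64\kappa(1+\ln n)\quad\text{for every }e\in[n].
\]
\end{theorem}

It is known that $\E[L_S^{-1}]\preceq I$. That alone gives Theorem~\ref{thm:diag} only with a factor $n$ in place of $\kappa\log n$, because $L_S^{-1}$ might have a large eigenvalue whose eigenvector is spread over many coordinates. To rule this out, we view $S$ as a slightly larger determinantal sample from which a few points were deleted at random. A spread-out vector is unlikely to vanish on all the deleted points. The proof is in Section~\ref{sec:diag}, where we also show how to find and use such diagonal bounds.

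\subsection{Marginal Kernels and Fixed-Size Samples}

\begin{theorem}\label{thm:kernel}
Let $0\preceq K\preceq(1-\eta)I$ be given with size $m$. One can $\delta$-sample the DPP with marginal kernel $K$ in expected time $\Ot(m/\eta^2)$, where $\kappa=1/\eta$. The same bound holds, for every kernel $0\preceq K\preceq I$, for sampling its DPP with each point deleted independently with probability $\eta$.
\end{theorem}

\begin{theorem}\label{thm:fixed}
Let $L\succeq0$ be given with size $m$, let $\norm L\le\kappa$, and let $1\le k\le\tr(L(I+L)^{-1})$ be an integer. One can $\delta$-sample the $L$-ensemble conditioned on $|S|=k$ in expected time $\Ot(\kappa^3m)$.
\end{theorem}

The fixed-size distribution does not change when $L$ is rescaled. So after normalizing $\norm L$, Theorem~\ref{thm:fixed} applies with $\kappa=1$ to any $L$ and any $k\le\tr L/(2\norm L)$. Theorems~\ref{thm:entry}, \ref{thm:kernel} and~\ref{thm:fixed} are proved in Section~\ref{sec:more}.

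We do not remove the dependence on $\kappa$. In particular, we do not speed up the sampling of projection DPPs without deletions. For large $\lambda$, a sample from the $\lambda VV^*$-ensemble has size $\operatorname{rank}(V)$ with high probability. A polylogarithmic dependence on $\kappa$ would therefore give a nearly linear time rank algorithm for all matrices whose nonzero singular values are polynomially related.

\section{Notation}

\subsection*{Matrices and Model of Computation}

For vectors $x,y,d$ we write $X,Y,D$ for the corresponding diagonal matrices. The standard basis vectors are $\mathbf 1_e$, and $\norm z_A=(z^*Az)^{1/2}$. A standard complex Gaussian $g$ has density proportional to $e^{-\norm g^2}$. We assume $n\ge2$.

We count operations on real numbers. Elementary functions, and draws from one-dimensional uniform, Gaussian and truncated Gaussian distributions, have unit cost. We account for the errors of all iterative methods, but we do not analyze bit complexity.

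When $Q$ is given with size $m$, let $c_e$ be one plus the number of nonzero entries in row $e$ of $Q$ or of its factor. Thus $\sum_ec_e=m$.

\begin{definition}[Certificate]
A \emph{certificate} for $B\succ0$ is a positive vector $d$ with $B^{-1}\preceq D$. Its \emph{cost} is $\ip cd$, and $\opt(B)$ is the least cost of a certificate.
\end{definition}

To solve $Bz=b$ \emph{to error $\xi$} is to find $z$ with $\norm{z-B^{-1}b}_B\le\xi\norm{B^{-1}b}_B$.

\subsection*{Determinantal Processes}

The DPP with marginal kernel $0\preceq K\preceq I$ is defined by $\Pr(U\subseteq S)=\det K_U$ for all $U$. The $L$-ensemble has $\Pr(S)=\det L_S/\det(I+L)$.

\begin{fact}[\cite{HKPV06,KT12}]\label{fact:dpp}
The $L$-ensemble is the DPP with $K=L(I+L)^{-1}$. For any DPP, $\E\prod_{e\in S}(1+x_e)=\det(I+XK)$. Keeping each point independently with probability $s$ gives the DPP with kernel $sK$. The size $|S|$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $K$.
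\end{fact}

\begin{fact}\label{fact:cover}
In an $L$-ensemble, $\Pr(e\in S\mid S\setminus\{e\})\le L_{ee}/(1+L_{ee})$. If $L_{ee}>0$, the laws of $S\setminus\{e\}$ given $e\in S$ and given $e\notin S$ can be coupled so that the two sets differ in at most one element.
\end{fact}

The first statement is Fischer's inequality. The second is the stochastic covering property~\cite{PP14}.

\begin{fact}[\cite{MDK20}]\label{fact:inverse}
In an $L$-ensemble, $\E[L_S^{-1}]\preceq(I+L)^{-1}$, with equality if $L\succ0$.
\end{fact}

\begin{proof}
Differentiating $\det(I+L)=\sum_S\det L_S$ in the entries of $L$ shows that the adjugate of $I+L$ is the sum of the padded adjugates of the $L_S$. The terms with $\det L_S=0$ are positive semidefinite.
\end{proof}

\subsection*{Concentration}

\begin{fact}[Matrix Chernoff~\cite{Tro12}]\label{fact:chernoff}
Let $M$ be a sum of independent positive semidefinite matrices, of dimension at most $n$ and norm at most $R$. If $\E M\succeq\mu I$, then $\Pr(\lambda_{\min}(M)\le\mu/2)\le ne^{-\mu/(8R)}$. If $t\ge6\norm{\E M}$, then $\Pr(\norm M\ge t)\le n2^{-t/R}$.
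\end{fact}

\begin{fact}[Gaussian trace estimation]\label{fact:trace}
For $M\succeq0$ and a standard complex Gaussian $g$, the variable $g^*Mg$ has mean $\tr M$ and variance $\norm M_F^2$. For $\xi<1$, the average of $q$ independent copies lies in $(1\pm\xi)\tr M$ except with probability $2e^{-\Omega(q\xi^2)}$.
\end{fact}

\section{Algorithm for Sampling $L$-Ensembles}\label{sec:alg}

We prove a slightly more general statement, in which $L$ is only approximated by a sparse matrix. Theorem~\ref{thm:main} is the case $Q=L$, $\gamma=1$.

\begin{proposition}\label{prop:main}
Let $Q$ be given with size $m$. Suppose that $Q\preceq L\preceq\gamma Q$, that $1\le\gamma\le\kappa$ and $\gamma\norm Q\le\kappa$, and that $L$ can be applied to a vector in time $t_L$. Then Algorithm~\ref{alg:main} $\delta$-samples the $L$-ensemble in expected time $\Ot(\gamma(t_L+\kappa m))$.
\end{proposition}

For a sufficiently large absolute constant $C$, set
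\[
\eps=\Big(\frac{\delta}{m\kappa}\Big)^C,\qquad \ell=\lceil\ln(1/\eps)\rceil,\qquad \theta=\frac1{20\ell},\qquad T=\lceil48\ell/\theta^2\rceil .
\]
For a positive vector $y$, let $A_y=Y^{-1}+L$ and $B_y=Y^{-1}+Q$. Then $B_y\preceq A_y\preceq\gamma B_y$.

\subsection{Structure of the Algorithm}

The algorithm imitates the following \emph{ideal process}. Draw $S$ from the $L$-ensemble. Given $S$, draw observations $x^{(1)},\dots,x^{(T)}\in[-1,1]^n$ with all coordinates independent. Coordinate $e$ has density $(1+\theta x)/2$ if $e\in S$, and density $1/2$ otherwise. Let $y^{(t)}_e=\prod_{i\le t}(1+\theta x_e^{(i)})$.

\begin{lemma}\label{lem:ideal}
Condition on the first $t$ observations, and let $y=y^{(t)}$. Then $S$ is distributed as the $Y^{1/2}LY^{1/2}$-ensemble, whose marginal kernel is
\[
K_y=I-Y^{-1/2}A_y^{-1}Y^{-1/2}.
\]
The next observation has density $\nu_{K_y}$, where $\nu_K(x)=2^{-n}\det(I+\theta XK)$. Finally, $S=\{e:y_e^{(T)}>1\}$ except with probability $n\eps$.
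\end{lemma}

\begin{proof}
By Bayes' rule, the conditional probability of $S$ is proportional to $\det L_S\prod_{e\in S}y_e$. Fact~\ref{fact:dpp} then gives the formulas for $K_y$ and for the density.

Let $\E_1$ and $\E_0$ denote expectation given $e\in S$ and given $e\notin S$. The variable $y_e=y_e^{(T)}$ is the likelihood ratio between these cases. By Markov's inequality, the probability of misclassifying $e$ in either case is at most $\E_1y_e^{-1/2}=\E_0y_e^{1/2}$. Since $\sqrt{1+u}\le1+u/2-u^2/16$ for $|u|\le1/2$, this is at most $(1-\theta^2/48)^T\le\eps$.
\end{proof}

So it suffices to generate the observations, which can be done without knowing $S$. We use three routines. The first is analyzed in Section~\ref{sec:observe}, and the other two in Section~\ref{sec:diag}.

\begin{lemma}[\textsc{Observe}]\label{lem:observe}
Let $0\preceq K\preceq I$. Suppose that for any $v$ we can compute a vector within distance $\eps\norm v$ of $Kv$. Then $O(\ell^3)$ such products and $\Ot(n)$ further time suffice to sample from $\nu_K$ within total variation distance $O(n\ell^2\eps)$.
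\end{lemma}

\begin{lemma}[\textsc{Solve}]\label{lem:solve}
Given positive vectors $y,d$ and a vector $b$, the routine \textnormal{\textsc{Solve}} runs in expected time $\Ot(\min\{W(d),m^3\})$, where $W(d)^2=m\,(m+\sum_ec_eQ_{ee}d_e)$. If $d$ is a certificate for $B_y$, it solves $B_yz=b$ to error $\eps$ with probability at least $1-\eps$.
\end{lemma}

\begin{lemma}[\textsc{Refine}]\label{lem:refine}
Let $d$ be a certificate for $B$. Using $\Ot(1)$ solves in $B$ to error $\eps$ and $\Ot(n)$ further time, the routine \textnormal{\textsc{Refine}} returns, with probability at least $1-\eps$, a certificate $d'$ for $B$ with
\[
\ip c{d'}\le0.7\ip cd+8\opt(B).
\]
\end{lemma}

\begin{algo}[\textsc{SampleEnsemble}]\label{alg:main}
Set $y$ and $d$ to the all-ones vector. Repeat the following $T$ times.
\begin{enumerate}
\item Draw $x$ by \textsc{Observe} with kernel $K_y$.
\item Compute $d'$ by \textsc{Refine} from $B_y$ and $d$.
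\item Set $d\gets(1+\theta)d'$, and set $y_e\gets(1+\theta x_e)y_e$ for all $e$.
\end{enumerate}
Return $\{e:y_e>1\}$. Steps 1 and 2 call \textsc{Solve} with the current $y$ and $d$.
\end{algo}

We now explain how Step 1 multiplies by $K_y$. Write $A=A_y$ and $B=B_y$. To solve $Az=b$, start from $z=0$ and repeatedly add $\gamma^{-1}B^{-1}(b-Az)$ to $z$. With exact solves in $B$, the error $f=A^{-1}b-z$ contracts in the $A$-norm by a factor $1-1/\gamma$. A solve to error $\eps$ perturbs the step, in the $A$-norm, by at most
\[
\gamma^{-1/2}\eps\,\norm{B^{-1}Af}_B\le\eps\norm f_A\le\norm f_A/(2\gamma).
\]
So $O(\gamma\ell)$ iterations solve the system to error $\eps$. Take $b=Y^{-1/2}v$ and return $v-Y^{-1/2}z$. Since $Y^{-1}\preceq A$, the distance from $K_yv$ is at most $\norm{z-A^{-1}b}_A\le\eps(b^*A^{-1}b)^{1/2}\le\eps\norm v$.

\subsection{Sampling Scheme: \textsc{Observe}}\label{sec:observe}

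\begin{proof}[Proof of Lemma~\ref{lem:observe}]
Let $\zeta_j=\theta\exp(2\pi ij/(2\ell+1))$ for $j=1,\dots,\ell$. On $[-1,1]^n\times(\mathbb C^n)^\ell$, consider the density
\[
\pi(x,\phi_1,\dots,\phi_\ell)\propto\exp\Big(-\sum_j\norm{(I+\zeta_jXK)\phi_j}^2\Big).
\]
Its $x$-marginal is proportional to $\prod_j|\det(I+\zeta_jXK)|^{-2}$. The eigenvalues $u$ of $\theta XK$ are those of $\theta K^{1/2}XK^{1/2}$, so they are real and $|u|\le\theta$. For real $u$,
\[
\prod_{j=1}^{\ell}|1+\zeta_ju/\theta|^{-2}=\frac{1+u}{1+u^{2\ell+1}}.
\]
Since $\theta^{2\ell+1}\le\eps$, the $x$-marginal of $\pi$ is within total variation distance $O(n\eps)$ of $\nu_K$.

The routine starts at $x=0$ and runs $2\ell$ sweeps of the two-block Gibbs sampler for $\pi$. A sweep has two parts. First, it sets $\phi_j=R_jg_j$ and $\psi_j=K\phi_j$, where $R_j=(I+\zeta_jXK)^{-1}$ and the $g_j$ are independent standard complex Gaussians. Second, it draws each $x_e$ independently from the density $f_{a_e,b_e}$. Here $f_{a,b}(s)\propto\exp(-as^2-bs)$ on $[-1,1]$, and
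\[
a_e=\theta^2\sum_j|\psi_{j,e}|^2,\qquad b_e=2\sum_j\operatorname{Re}\big(\zeta_j\overline{\phi_{j,e}}\,\psi_{j,e}\big).
\]

\emph{One coordinate.} For $a,a'\ge0$, let $\Delta=|a-a'|+2|b-b'|$. The function $\log(f_{a,b}/f_{a',b'})$ has oscillation at most $\Delta$, so the two densities are within total variation distance $\Delta$. We claim that their quantiles at any common level differ by at most $2\Delta$. Let $z$ be a quantile of $f=f_{a,b}$. Its derivative in $a$ or in $b$ is
\[
\frac1{f(z)}\int_{-1}^z(h-\E_fh)f=-\frac1{f(z)}\int_z^1(h-\E_fh)f,
\]
with $h(s)=s^2$ or $h(s)=s$ respectively. As $f$ is unimodal, $f\le f(z)$ on one of the two intervals of integration. The derivatives are therefore at most $2$ and $4$ in absolute value, which proves the claim.

\emph{One sweep.} Run a sweep from $x$ and from $x'$ with the same $g_j$, and mark the second run by primes. Let $w$ be the largest modulus of an entry of any $\phi_j,\psi_j,\phi'_j,\psi'_j$. Since $\norm{R_j}\le2$, these $4\ell n$ entries are centered complex Gaussians of variance at most $4$. A union bound gives $\E w^2\le4(1+\ln(4\ell n))\le4\ell$. The resolvent identity reads
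\[
\phi_j-\phi'_j=\zeta_jR_j(X'-X)\psi'_j .
\]
So $\norm{\phi_j-\phi'_j}$ and $\norm{\psi_j-\psi'_j}$ are at most $2\theta w\norm{x-x'}$. It follows that
\[
\norm{a-a'}\le4\ell\theta^3w^2\norm{x-x'},\qquad\norm{b-b'}\le8\ell\theta^2w^2\norm{x-x'}.
\]
Hence the vector with entries $\Delta_e=|a_e-a'_e|+2|b_e-b'_e|$ satisfies
\[
\E\norm\Delta\le18\ell\theta^2\,\E[w^2]\,\norm{x-x'}\le\norm{x-x'}/4.
\]
Coupling by quantiles, a sweep halves the expected Euclidean distance. Also, the laws of the two outcomes are within total variation distance $\E\sum_e\Delta_e\le\sqrt n\norm{x-x'}$. Now compare our chain with a stationary one, whose initial distance is at most $\sqrt n$. Use the first bound for $2\ell-1$ sweeps and the second for the last sweep. The resulting total variation distance is $O(n\eps)$.

\emph{Inexact products.} We compute $\phi_j$ by $\ell$ iterations of $\phi\gets g_j-\zeta_jXK\phi$, starting from $g_j$. The exact map contracts by a factor $\theta$. So the computed $\phi_j$ and $\psi_j$ are within $O(\eps)\norm{g_j}$ of the true ones. By Cauchy--Schwarz, the resulting changes in $a$ and $b$ have $\sum_e\Delta_e=O(\eps)\sum_j\norm{g_j}^2$. This adds $O(n\ell\eps)$ to the total variation distance per sweep. Each sweep uses $O(\ell^2)$ products.
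\end{proof}

\subsection{Correctness and Runtime Analysis}

The next corollary is where we use Theorem~\ref{thm:diag}.

\begin{corollary}\label{cor:opt}
In the ideal process, $\E\opt(A_{y^{(t)}})\le64\kappa(1+\ln n)m$ for every $t$.
\end{corollary}

\begin{proof}
Suppose first that $L\succ0$. Take $(S,d)$ from Theorem~\ref{thm:diag}, and generate the observations from $S$. Let $\E_t$ denote expectation given the first $t$ observations, and let $y=y^{(t)}$. Apply Fact~\ref{fact:inverse} to the conditional law in Lemma~\ref{lem:ideal}:
\[
Y^{-1/2}\,\E_t[L_S^{-1}]\,Y^{-1/2}=(I+Y^{1/2}LY^{1/2})^{-1}=Y^{-1/2}A_y^{-1}Y^{-1/2}.
\]
So $A_y^{-1}=\E_t[L_S^{-1}]\preceq\diag(\E_td)$. Thus $\E_td$ is a certificate, and its expected cost is as claimed.

For singular $L$, apply this to $L+\xi I$ and let $\xi\to0$. The law of $y$ converges in total variation. The vector $y$ stays in a fixed compact subset of $(0,\infty)^n$, on which $\opt(A_y+\xi I)$ converges uniformly to $\opt(A_y)$.
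\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Couple the algorithm with the ideal process, one round at a time. Call a round \emph{good} if all of its solves succeed, \textsc{Refine} succeeds, and $x$ equals the ideal observation.

Initially $B_y=I+Q$, so $d$ is a certificate of cost $m$. Step 3 increases each $y_e$ by at most a factor $1+\theta$, so it increases $B_y^{-1}$ by at most that factor. Hence $d$ is again a certificate after each good round. By Lemmas~\ref{lem:observe}--\ref{lem:refine}, the coupling can be chosen so that all rounds are good except with probability $\Ot(\gamma n\eps)$. By Lemma~\ref{lem:ideal}, the output is then $S$, except with probability $n\eps$. For large $C$ the total error is at most $\delta$.

Let $d^{(t)}$ be the vector $d$ after $t$ rounds, and let $G_t$ be the event that these rounds are good. Since $B_y^{-1}\preceq\gamma A_y^{-1}$, on $G_{t+1}$ we have
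\[
\ip c{d^{(t+1)}}\le0.8\ip c{d^{(t)}}+9\gamma\opt(A_{y^{(t)}}),
\]
where $y^{(t)}$ belongs to the ideal process. Corollary~\ref{cor:opt} and induction give $\E[\mathbf 1_{G_t}\ip c{d^{(t)}}]=O(\gamma\kappa m\log n)$. As $Q_{ee}\le\kappa/\gamma$, Jensen's inequality gives
\[
\E[\mathbf 1_{G_t}W(d^{(t)})]=O(\kappa m\sqrt{\log n}).
\]
Round $t+1$ makes $\Ot(\gamma)$ calls to \textsc{Solve} and $\Ot(\gamma)$ products with $L$. Outside $G_t$, a call still takes expected time $\Ot(m^3)$, and this event has probability $\Ot(\gamma n\eps)$, so its contribution is negligible. Summing over the $T=\Ot(1)$ rounds proves the bound.
\end{proof}

We note for later use that the expected time is $\Ot(\gamma(t_L+m^3))$ even if the promised bound on $\norm Q$ is false.

\section{Diagonal Bounds on the Inverse}\label{sec:diag}

\subsection{Existence}

The first lemma concerns random deletions from an arbitrary positive definite matrix. The diagonal of the inverse \emph{before} the deletions controls the whole inverse \emph{after} them.

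\begin{lemma}\label{lem:delete}
Let $G\succ0$ have dimension at most $n$, and let $h_e=(G^{-1})_{ee}$. Form $S$ by deleting each index independently with probability $p>0$. Let $Z$ be the least nonnegative number with $G_S^{-1}\preceq Z\diag(h)$. Then $\E Z\le8(1+\ln n)/p$.
\end{lemma}

\begin{proof}
The vectors $u_e=G^{-1/2}\mathbf 1_e/\sqrt{h_e}$ have unit norm. Let $H=\sum_eu_eu_e^*$, fix $\lambda>0$, and consider
\[
M=(H+\lambda I)^{-1/2}\Big(p\lambda I+\sum_{e\notin S}u_eu_e^*\Big)(H+\lambda I)^{-1/2}.
\]
We have $\E M=pI$. Each random summand has norm at most $1/\lambda$, and the deterministic term can be split into pieces with the same property. By Fact~\ref{fact:chernoff}, except with probability $ne^{-p\lambda/8}$,
\begin{equation}\label{eq:event}
p\lambda I+\sum_{e\notin S}u_eu_e^*\succeq\frac p2(H+\lambda I).
\end{equation}
Assume~\eqref{eq:event}. Let $v$ be supported on $S$, and let $z=G^{1/2}v$. Then $u_e^*z=v_e/\sqrt{h_e}$, which vanishes for $e\notin S$. Evaluating~\eqref{eq:event} at $z$ gives $z^*Hz\le\lambda\norm z^2$, that is,
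\[
\sum_{e\in S}|v_e|^2/h_e\le\lambda\,v^*Gv.
\]
So $Z\le\lambda$. We conclude that $\E Z\le\int_0^\infty\min\{1,ne^{-p\lambda/8}\}\,d\lambda=8(1+\ln n)/p$.
\end{proof}

The second lemma uses the norm bound to make room for deletions.

\begin{lemma}\label{lem:lift}
Let $L\succeq0$ with $\norm L\le\kappa$. Set $p=1/(2+2\kappa)$, $s=1-p$ and $L'=L(sI-pL)^{-1}$. Then $L\preceq L'\preceq2L$. Deleting each point of the $L'$-ensemble independently with probability $p$ gives the $L$-ensemble.
\end{lemma}

\begin{proof}
We have $I/2\preceq sI-pL\preceq I$, which gives the first claim. Also $L'(I+L')^{-1}=s^{-1}L(I+L)^{-1}$, so the second follows from Fact~\ref{fact:dpp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Draw $S'$ from the $L'$-ensemble, and obtain $S$ from it as in Lemma~\ref{lem:lift}. Let $h$ be the diagonal of the padded matrix $(L'_{S'})^{-1}$. By Fact~\ref{fact:inverse}, $\E h_e\le1$. Given $S'$, apply Lemma~\ref{lem:delete} to $G=L'_{S'}$. Then
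\[
L_S^{-1}\preceq2(L'_S)^{-1}\preceq2Z\diag(h),\qquad\E[Z\mid S']\le16(1+\kappa)(1+\ln n).
\]
Since $h$ is a function of $S'$, the vector $d=2Zh$ has $\E d_e\le32(1+\kappa)(1+\ln n)\le64\kappa(1+\ln n)$.
\end{proof}

\subsection{Solving Systems from a Certificate}

We use the accelerated coordinate descent method of Allen-Zhu, Qu, Richt\'arik and Yuan.

\begin{fact}[{\cite[Theorem 5.1]{AQRY16}}]\label{fact:acd}
Let $F$ be a $1$-strongly convex function on a real Euclidean space, with smoothness at most $\sigma_e$ along coordinate $e$. Their method reduces the expected optimality gap by a factor $\xi$ in $O(\sum_e\sqrt{\sigma_e}\log(2/\xi))$ iterations. Each iteration picks $e$ with probability proportional to $\sqrt{\sigma_e}$ and evaluates one partial derivative.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
If $W(d)>m^3$, form $B_y$ and use Gaussian elimination, in time $O(m^3)$. Otherwise let $\mu_e=(1/y_e+1/d_e)/2$. We always have $B_y\succeq Y^{-1}$, and if $d$ is a certificate then also $B_y\succeq D^{-1}$. In that case
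\[
\widehat B=\diag(\mu)^{-1/2}B_y\diag(\mu)^{-1/2}\succeq I .
\]
In all cases, $\widehat B_{ee}=(1/y_e+Q_{ee})/\mu_e\le\sigma_e:=2+2Q_{ee}d_e$. Apply Fact~\ref{fact:acd} with $\xi=\eps^3$, starting from zero, to the quadratic function associated with the rescaled system. Real and imaginary parts count as separate coordinates. The optimality gap is half the squared error in the $B_y$-norm, so Markov's inequality gives the guarantee.

An iteration applies a fixed invertible $2\times2$ linear map to a pair of iterates, and then changes one coordinate of each. As in~\cite{LS13}, we store the pair as a $2\times2$ matrix times two vectors, so that these updates take constant time. The partial derivative in coordinate $e$ takes time $O(c_e)$. If $Q=VV^*$, we achieve this by also maintaining the images of the two stored vectors under $V^*\diag(\mu)^{-1/2}$. The expected time is thus $\Ot(\sum_ec_e\sqrt{\sigma_e})$, which is $\Ot(W(d))$ by Cauchy--Schwarz.
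\end{proof}

\subsection{Improving a Certificate}

The certificate in Corollary~\ref{cor:opt} is not available to the algorithm. We now show how to compete with it.

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Let $N=D^{-1/2}B^{-1}D^{-1/2}$, so that $0\preceq N\preceq I$. Since $D^{-1}\preceq B$, one solve computes $Nv$ to within $\eps\norm v$.

Let $d^\circ$ be an optimal certificate. Let $u^\circ$ be the indicator vector of $\{e:d^\circ_e>d_e/4\}$, and let $\Pi=\diag(u^\circ)$. Then $\sum_ec_ed_eu_e^\circ\le4\opt(B)$. Using $N\preceq I$ and $N\preceq\diag(d^\circ)D^{-1}$, we get
\begin{equation}\label{eq:witness}
N\preceq2\Pi N\Pi+2(I-\Pi)N(I-\Pi)\preceq2\Pi+I/2 .
\end{equation}
We look for a substitute for $u^\circ$ by matrix multiplicative weights. Let $\beta=1/100$ and $J=\lceil1000\ln n\rceil$. For $j=1,\dots,J$, we choose $u^j\in[0,1]^n$ and write
\[
G_j=N-2\diag(u^j),\qquad H_j=\beta\sum_{i<j}G_i,\qquad\rho_j=e^{H_j}/\tr e^{H_j}.
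\]
To choose $u^j$, compute estimates $\hat\rho\in\mathbb R^n$ and $\hat a$ with
\begin{equation}\label{eq:est}
\sum_e|\hat\rho_e-(\rho_j)_{ee}|\le0.01,\qquad|\hat a-\tr(\rho_jN)|\le0.01.
\end{equation}
Let $u^j$ minimize $\sum_ec_ed_eu_e$ over $u\in[0,1]^n$, subject to $\hat a-2\ip u{\hat\rho}\le0.53$. This is a fractional knapsack problem, which is solved by sorting. (If it is infeasible, take the all-ones vector.) By~\eqref{eq:witness} and~\eqref{eq:est}, the vector $u^\circ$ is feasible. Therefore
\[
\sum_ec_ed_eu^j_e\le4\opt(B),\qquad\tr(\rho_jG_j)\le0.56.
\]
Since $\norm{G_j}\le2$, the Golden--Thompson inequality gives
\[
\tr e^{H_{j+1}}\le\big(1+\beta\tr(\rho_jG_j)+4\beta^2\big)\tr e^{H_j}.
\]
Multiplying over $j$ yields $\lambda_{\max}(\frac1J\sum_jG_j)\le0.56+4\beta+\ln n/(\beta J)\le0.7$. With $\bar u=\frac1J\sum_ju^j$, this says that $N\preceq0.7I+2\diag(\bar u)$. So $d'_e=(0.7+2\bar u_e)d_e$ is a certificate of the required cost.

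It remains to obtain~\eqref{eq:est}. Take $O(\ell)$ fresh standard complex Gaussians $g_i$, let $f_i=e^{H_j/2}g_i$, and set
\[
\hat\rho_e=\frac{\sum_i|f_{i,e}|^2}{\sum_i\norm{f_i}^2},\qquad\hat a=\frac{\sum_if_i^*Nf_i}{\sum_i\norm{f_i}^2}.
\]
By Fact~\ref{fact:trace} and a union bound, with probability $1-\eps$ all the numerators, in all iterations, are within a factor $1\pm1/400$ of their means. This gives~\eqref{eq:est} with $1/199$ in place of $0.01$.

Finally, $\norm{H_j}=O(\log n)$. So a Taylor polynomial of degree $O(\log n)$ computes $f_i$ to within $n^{-C'}\norm{g_i}$, for any desired constant $C'$. Evaluating it amplifies the errors of the solves by at most $n^{O(1)}$, and $\norm{f_i}\ge n^{-O(1)}\norm{g_i}$. For large $C'$ and $C$, these errors fit in the remaining slack.
\end{proof}

\section{Further Sampling Problems}\label{sec:more}

\subsection{Sampling from Few Entries}\label{sec:entry}

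\begin{proof}[Proof of Theorem~\ref{thm:entry}]
Discard the indices with $L_{ee}=0$, and let $q_e=\min\{1,4L_{ee}\}$. Start at $S=\emptyset$ and repeat the following step $O(\log(n/\delta))$ times. Form $U\supseteq S$ by adding each $e$ independently with probability $q_e$. Then replace $S$ by a sample from the ensemble of
\[
L^U=\big(L_{ef}/\sqrt{q_eq_f}\big)_{e,f\in U}.
\]
We first analyze this chain with exact samples.

If $S$ is drawn from the $L$-ensemble, then the conditional probability of $S$ given $U$ is proportional to $\det L_S/\prod_{e\in S}q_e=\det L^U_S$. So the $L$-ensemble is stationary.

Next, take one step from two sets that differ only in $e$, with the same added points. The resulting sets $U$ are equal, unless they are $U_0$ and $U_0\cup\{e\}$ and $q_e<1$. In that case the diagonal entry at $e$ is $1/4$. By Fact~\ref{fact:cover}, the sample from $U_0\cup\{e\}$ contains $e$ with probability at most $1/5$. Conditioned on not containing $e$, it has the law of the sample from $U_0$. Conditioned on containing $e$, it can be coupled to differ from that sample in at most two elements. So the expected Hamming distance is at most $2/5$. By path coupling, the total variation distance after $t$ steps is at most $n(2/5)^t$.

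We claim that in every step $U$ is stochastically dominated by independent sampling with probabilities $\min\{1,5q_e/4\}$. This is clear in the first step. By Fact~\ref{fact:cover}, on the indices with $q_e<1$, the new $S$ is dominated by keeping each element of $U$ independently with probability $1/5$. Since $q_e+\frac15\cdot\frac54q_e=\frac54q_e$, the claim follows by induction. In particular, $\E|U|^2=O((1+\tr L)^2)$.

Write $L$ as the Gram matrix of vectors $v_e\in\mathbb C^n$. Then $\norm{L^U}=\norm{\sum_{e\in U}v_ev_e^*/q_e}$, which is monotone in $U$. Each term has norm at most $\kappa$. Under the dominating distribution, the mean of the sum has norm at most $5\kappa/4$. Let $\delta'=(\delta/n)^C$. By Fact~\ref{fact:chernoff}, $\norm{L^U}\le\kappa'=O(\kappa\log(n/\delta))$ except with probability $\delta'$.

Now implement each step by reading $L^U$ and applying Theorem~\ref{thm:main} with parameters $\kappa'$ and $\delta'$. Except with probability $\Ot(\delta')$, this agrees with the exact chain and the norm bound holds throughout. While this is so, a step takes expected time $\Ot(n+\kappa|U|^2)$. Otherwise it takes expected time $\Ot(n^6)$, by the note after the proof of Proposition~\ref{prop:main}, and this contributes negligibly. The upper bound follows.

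For the lower bound, we may take $\tau$ to be an integer. Run the algorithm on the diagonal matrix with $\tau$ ones followed by zeros. For $e<f\le\tau$, changing the entries $(e,f)$ and $(f,e)$ to $1$ changes $\Pr(e,f\in S)$ from $1/4$ to $0$. So the algorithm must read one of these entries with probability at least $1/4-2/10$. Likewise, switching any diagonal entry between $0$ and $1$ changes a marginal by $1/2$, so each diagonal entry is read with probability at least $1/2-2/10$. All the modified matrices are valid inputs. Summing these probabilities gives $\Omega(n+\tau^2)$.
\end{proof}

\subsection{Marginal Kernels}

If $(1-\xi)L\preceq\widetilde L\preceq L$, then $(1-\xi)^n\det L_S\le\det\widetilde L_S\le\det L_S$ for all $S$. The two ensembles are then within total variation distance $n\xi$. This lets us replace $L$ by a truncated power series.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
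The DPP is the ensemble of $L=\sum_{j\ge1}K^j$. Let $\widetilde L$ be the sum of the first $J=O(\eta^{-1}\log(n/\delta))$ terms, so that $(1-\delta/(2n))L\preceq\widetilde L\preceq L$. We have $K\preceq\widetilde L\preceq K/\eta$, and $\widetilde L$ can be applied in time $O(Jm)$. Use Proposition~\ref{prop:main} with $Q=K$, $\gamma=\kappa=1/\eta$ and accuracy $\delta/2$. For the second statement, apply the first to $(1-\eta)K$ and use Fact~\ref{fact:dpp}.
\end{proof}

\subsection{Fixed-Size Samples}

Waiting for a sample of size $k$ would cost a factor of about $\sqrt k$. We avoid this by using the deletions of Lemma~\ref{lem:lift} to correct the size.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\Lambda(u)=\ln\det(I+e^uL)$. Let $\Pr_u$ and $K_u$ be the law and the marginal kernel of the $e^uL$-ensemble. The mean and variance of $|S|$ are $\Lambda'=\tr K_u$ and $\Lambda''=\tr K_u(I-K_u)$. So $\Lambda'/(2\kappa)\le\Lambda''\le\Lambda'$ for $u\le0$. There is a $u_0\in[\ln(k/\tr L),0]$ with $\Lambda'(u_0)=k$.

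We first locate $u_0$. If $u\le0$ and $|u-u_0|\ge k^{-1/2}$, then $|\ln(\Lambda'(u)/k)|\ge1/(2\kappa\sqrt k)$. Hence
\[
|\Lambda'(u)-k|\ge\sqrt{k\Lambda'(u)}\,\big|\ln(\Lambda'(u)/k)\big|\ge\frac{\sqrt{\Lambda'(u)}}{2\kappa}.
\]
Since $\norm{K_u}_F^2\le\Lambda'(u)$, Fact~\ref{fact:trace} and a median of means determine the sign of $\Lambda'(u)-k$ from $\Ot(\kappa^2)$ products with $K_u$, except with probability $\eps$. Each product is computed to inverse polynomial accuracy in time $\Ot(\kappa m)$, by Richardson iteration on $I+e^uL$. So bisection finds $u\le0$ with $|u-u_0|\le2k^{-1/2}$ in time $\Ot(\kappa^3m)$.

A sum of independent Bernoulli variables with integer mean has its mode at the mean~\cite{Dar64}. With Chebyshev's inequality, this gives $\Pr_{u_0}(|S|=k)=\Omega(k^{-1/2})$. Between $u$ and $u_0$ we have $\Lambda''\le e^2k$. Therefore
\[
\Pr\nolimits_u(|S|=k)=\Pr\nolimits_{u_0}(|S|=k)\,e^{-(\Lambda(u)-\Lambda(u_0)-k(u-u_0))}=\Omega(k^{-1/2}).
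\]

Apply Lemma~\ref{lem:lift} to $Q=e^uL$, obtaining $p$, $s$ and $Q'$. Let $r(j)=\binom jks^kp^{j-k}$, and let $r_{\max}=\max_{k\le j\le n}r(j)$. A binomial distribution of variance $jsp\ge kp/2$ has no atom larger than $O((kp)^{-1/2})$, so $r_{\max}=O((kp)^{-1/2})$. Draw $S'$ from the $Q'$-ensemble. Accept it with probability $r(|S'|)/r_{\max}$, and in that case output a uniformly random $k$-subset of it.

By Lemma~\ref{lem:lift}, a trial outputs a given $k$-set $S$ with probability
\[
\frac1{r_{\max}}\sum_{S'\supseteq S}\Pr(S')\,s^kp^{|S'|-k}=\frac{\Pr_u(S)}{r_{\max}}.
\]
So the output has the required law, and a trial succeeds with probability $\Omega(\sqrt p)$. We stop after $O(\sqrt\kappa\log(2/\delta))$ trials.

Finally, $Q'=s^{-1}\sum_{j\ge0}(p/s)^jQ^{j+1}$ and $(p/s)\norm Q\le1/2$. Keeping logarithmically many terms gives a matrix between $Q$ and $2Q$ whose ensemble is within $\eps$ of the $Q'$-ensemble. Proposition~\ref{prop:main}, with $\gamma=2$ and norm bound $2\kappa$, $\eps$-samples it in expected time $\Ot(\kappa m)$. A union bound over the bisection steps and the trials completes the proof.
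\end{proof}

\end{document}
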